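\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Dx}{\mathrm{D}_x}
\newcommand{\Sx}{\mathrm{S}_x}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathtt{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The functional equation on lattices for arbitrary $q$]{On the regularity of solutions of the functional equation on lattices for arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

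\subjclass[2020]{42C05, 33C45, 33D45}
\keywords{Functional equation, regular functional, lattices, roots of unity, resonances, sieved polynomials, Askey--Wilson operator}

\begin{abstract}
The regularity problem for the functional equation of classical orthogonal polynomials on lattices is solved for every nonzero complex $q$, with no admissibility hypothesis. The number of orthogonal polynomials carried by each solution and their recurrence coefficients are determined. At a root of unity $q\neq1$, regular solutions exist only for explicit families of non-admissible pairs, and they depend on infinitely many free parameters.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Write $\PP=\CC[z]$, $\PP_n$ for the polynomials of degree at most $n$, and $\PP^*$ for the linear functionals on $\PP$. Given $\bu\in\PP^*$ and $g\in\PP$, set $\langle g\bu,f\rangle:=\langle\bu,gf\rangle$ and
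$$
u_n:=\langle\bu,z^n\rangle,\qquad H_n(\bu):=\det[u_{i+j}]_{i,j=0}^n,\qquad \ord\bu:=\min\{n\geq0: H_n(\bu)=0\},
$$
where $H_{-1}:=1$ and $\min\emptyset:=\infty$. Thus $\ord\bu$ counts the consecutive orthogonal polynomials $P_0,P_1,\ldots$ of $\bu$ with nonzero norm. The functional is \emph{regular} if $\ord\bu=\infty$. Its monic orthogonal polynomial sequence (OPS) then obeys
\begin{equation}\label{ttrr}
P_{n+1}=(z-B_n)P_n-C_nP_{n-1}\quad(n=0,1,\ldots),\qquad P_0=1,\quad C_0=0 .
\end{equation}

The description of the Hermite, Laguerre, Jacobi, and Bessel functionals by a first order equation with coefficients $(\phi,\psi)\in\PP_2\times\PP_1$ goes back to Geronimus \cite{G}. Marcell\'an and Petronilho \cite{MP} showed that the regularity of a solution can be read off from the pair $(\phi,\psi)$, and the same was done for Hahn's operator in \cite{ACMP}. To state the result for lattices we need some notation.

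Fix $q\in\CC\setminus\{0\}$ and a value of $\log q$ (with $\log1=0$), and consider the lattice
$$
x(s):=\begin{cases}\fc_1q^{-s}+\fc_2q^s+\fc_3,\quad(\fc_1,\fc_2)\neq(0,0),&\text{if }q\neq1,\\ \fc_4s^2+\fc_5s+\fc_6&\text{if }q=1.\end{cases}
$$
The operators $\Dx,\Sx:\PP\to\PP$ are defined by
$$
\Dx f(x(s))=\frac{f(x(s+\frac12))-f(x(s-\frac12))}{x(s+\frac12)-x(s-\frac12)},\quad
\Sx f(x(s))=\frac{f(x(s+\frac12))+f(x(s-\frac12))}{2}
$$
(for a constant lattice, $\Dx f=f'$ and $\Sx f=f$). On $\PP^*$ one puts $\langle\mathbf{D}_x\bu,f\rangle:=-\langle\bu,\Dx f\rangle$ and $\langle\mathbf{S}_x\bu,f\rangle:=\langle\bu,\Sx f\rangle$. Throughout, a \emph{solution} is a functional $\bu$ such that
\begin{equation}\label{GP}
\mathbf{D}_x(\phi\bu)=\mathbf{S}_x(\psi\bu),\qquad \phi(z)=az^2+bz+c,\quad\psi(z)=dz+e,
\end{equation}
where $(\phi,\psi)\neq(0,0)$; see \cite{FKM}. For $n\in\mathbb{Z}$ let
$$
\alpha_n:=\frac{q^{n/2}+q^{-n/2}}2,\qquad\gamma_n:=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},\qquad d_n:=a\gamma_n+d\alpha_n,
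$$
with $\gamma_n=n$ if $q=1$, and let $\alpha:=\alpha_1$. Put $\beta:=(1-\alpha)\fc_3$ and $\delta:=(\alpha^2-1)(\fc_3^2-4\fc_1\fc_2)$ if $q\neq1$, and $\beta:=\fc_4/4$ and $\delta:=\fc_5^2/4-\fc_4\fc_6$ if $q=1$. With
$$
\UU_1(z):=(\alpha^2-1)z+\beta(\alpha+1),\qquad\UU_2(z):=(\alpha^2-1)z^2+2\beta(\alpha+1)z+\delta,
$$
define $\phi^{[0]}:=\phi$, $\psi^{[0]}:=\psi$, and
\begin{align*}
\phi^{[n+1]}&:=\Sx\phi^{[n]}+\UU_1\Sx\psi^{[n]}+\alpha\UU_2\Dx\psi^{[n]},\\
\psi^{[n+1]}&:=\Dx\phi^{[n]}+\alpha\Sx\psi^{[n]}+\UU_1\Dx\psi^{[n]}.
\end{align*}
These have the form $\phi^{[n]}=a^{[n]}z^2+b^{[n]}z+c^{[n]}$ and $\psi^{[n]}=d_{2n}z+e^{[n]}$. Their resultant is
$$
\Delta_n:=a^{[n]}\big(e^{[n]}\big)^2-b^{[n]}e^{[n]}d_{2n}+c^{[n]}d_{2n}^2 .
$$
Finally, put $\zeta_n:=-e^{[n]}/d_{2n}$, $\widehat B_0:=\zeta_0$, $\widehat C_1:=-\Delta_0/(d_0^2d_1)$, and, for $n\geq1$,
\begin{equation}\label{closed}
\widehat B_n:=\gamma_{n+1}\zeta_n-\gamma_n\zeta_{n-1}+2\beta\sum_{j=1}^n\gamma_j,\qquad
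\widehat C_{n+1}:=-\frac{\gamma_{n+1}d_{n-1}\Delta_n}{d_{2n-1}d_{2n}^2d_{2n+1}} .
\end{equation}
We call such an expression \emph{defined} when none of the $d_j$ in its denominators vanishes. In this notation, Castillo, Mbouna, and Petronilho proved the following \cite[Theorems 4.1 and 4.2]{CMP}, together with a Rodrigues formula.

\begin{thmA}
Let $q>0$ and let $\bu\neq\mathbf0$ be a solution of \eqref{GP}. Then $\bu$ is regular if and only if $d_n\Delta_n\neq0$ for all $n\geq0$. In that case $B_n=\widehat B_n$ and $C_{n+1}=\widehat C_{n+1}$ for all $n\geq0$.
\end{thmA}

An integer $\rho\geq0$ with $d_\rho=0$ will be called a \emph{resonance}; the pair is \emph{admissible} when there is none. Castillo \cite{C} extended Theorem A to complex $q$ other than roots of unity and, under a non-resonance hypothesis, to finite sequences, roots of unity included. In the resonant case his criterion is the system of moment equations together with the Hankel determinants. The value $q=-1$ is studied in \cite{C,CG1}. Castillo and Gordillo-N\'u\~nez \cite{CG2} treated the resonant pairs attached to the finite para-families, such as those of \cite{LVZ1,LVZ2}, and found their free central coefficients and the reflection symmetry of the others. At roots of unity, finite Askey--Wilson systems were studied by Spiridonov and Zhedanov \cite{SZ}. Gordillo-N\'u\~nez \cite[Section 3]{GN} points out that \eqref{GP} need not force termination there, and the sieved ultraspherical polynomials \cite{AAA} are a case in point. To our knowledge, it has not been determined which pairs have regular solutions at a root of unity of order at least $3$, nor what these solutions are.

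Our purpose is to settle the regularity problem for every $q$, every pair, and every solution. The answer is expressed through three numbers,
\begin{gather*}
N:=\min\{n\geq1:\gamma_n=0\},\qquad r:=\min\{n\geq0:d_n=0\},\\
\nu:=\min\{n\geq0:\Delta_n=0\}.
\end{gather*}
Here $N$ is the order of $q$ if $q\neq1$ is a root of unity, and $N=\infty$ otherwise. Leaving aside the elementary case $a=d=0$, we prove that a regular solution exists if and only if
\begin{equation}\label{answer}
N=r=\nu=\infty\qquad\text{or}\qquad N<\infty,\quad N-3\leq r\leq N-1,\quad\nu=\lfloor r/2\rfloor .
\end{equation}
In the second case each of the infinitely many resonances contributes one free parameter to \eqref{ttrr}. Regularity is then a property of the individual solution, and we characterize it by means of a polynomial mapping of degree $N$.

Section \ref{S2} collects the identities that we need. In Section \ref{S3} we prove the Rodrigues formula without admissibility and turn \eqref{GP} into a system of difference equations for the recurrence coefficients. The main results are in Section \ref{S4}, and Section \ref{S5} works out two examples.

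\section{Preliminary results on lattices}\label{S2}

\subsection{Basic properties}
We regard polynomials as functions of $s$ through $z=x(s)$, and write $f_\pm(s):=f(s\pm\frac12)$ for any function of $s$. With $R:=(z_+-z_-)/2$, one checks that
\begin{equation}\label{shift}
z_\pm=\alpha z+\beta\pm R,\quad R^2=\UU_2,\quad R_\pm=\alpha R\pm\UU_1,\quad f_\pm=\Sx f\pm R\,\Dx f .
\end{equation}
Consequently $\Dx z^n=\gamma_nz^{n-1}+\cdots$ and $\Sx z^n=\alpha_nz^n+\cdots$ have coefficients in $\mathbb{Z}[\alpha,\beta,\delta]$. Every triple $(\alpha,\beta,\delta)$ with $\alpha>1$ comes from a lattice with $q>1$, so polynomial identities between these operators need only be checked for such lattices. If $q\neq1$, a translation of $z$ makes $\fc_3=0$ without changing $d_n$, $\Delta_n$, or $H_n$.

Put $\sigma^\pm:=\phi\pm R\psi$ and
\begin{equation}\label{M}
\MM f:=\phi\Dx f+\psi\Sx f=\frac{\sigma^+f_+-\sigma^-f_-}{2R},\qquad\LL:=\MM\Dx .
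\end{equation}
Equation \eqref{GP} says that $\bu$ vanishes on $\MM\PP$. Since $\MM z^n=d_nz^{n+1}+\cdots$,
\begin{equation}\label{mom}
\text{if $d_n\neq0$, the moment $u_{n+1}$ of a solution is determined by $u_0,\ldots,u_n$.}
\end{equation}
The identity $d_{m+j}=\gamma_jd_{m+1}-\gamma_{j-1}d_m$ shows that
\begin{equation}\label{dres}
d_{\rho+j}=\gamma_jd_{\rho+1}\quad(j\in\mathbb{Z})\qquad\text{whenever }d_\rho=0 .
\end{equation}
If $(a,d)\neq(0,0)$, then $d_{\rho+1}\neq0$ here. So, when $r<\infty$, the resonances are the numbers $r+kN$, $k\geq0$ (only $r$ if $N=\infty$), and $r\leq N-1$. The numbers $\lambda_n:=\gamma_nd_{n-1}$ satisfy
\begin{equation}\label{lam}
\lambda_n-\lambda_m=\gamma_{n-m}d_{n+m-1}\qquad(n,m\in\mathbb{Z}).
\end{equation}

By \eqref{shift} and the definition of $\phi^{[n]}$ and $\psi^{[n]}$,
\begin{equation}\label{sig}
\big(\phi^{[n]}\pm R\psi^{[n]}\big)(s)=\sigma^\pm(s\pm n/2).
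\end{equation}
For $q\neq1$ and $\fc_3=0$, put $\varsigma:=(q^{1/2}-q^{-1/2})/2$. Comparing powers of $q^s$ in \eqref{sig} gives
\begin{equation}\label{coef}
\begin{gathered}
A_\pm:=a^{[n]}\pm\varsigma d_{2n}=(a\pm\varsigma d)q^{\pm n},\qquad E_\pm:=b^{[n]}\pm\varsigma e^{[n]}=(b\pm\varsigma e)q^{\pm n/2},\\
c^{[n]}=c+2\fc_1\fc_2\big(a-a^{[n]}\big).
\end{gathered}
\end{equation}
It follows that, on every lattice, $a^{[n]}=d_{2n+1}-\alpha d_{2n}=(d_{2n+1}-d_{2n-1})/2$. In particular,
\begin{equation}\label{Deven}
\Delta_n=d_{2n+1}\big(e^{[n]}\big)^2\qquad\text{if }d_{2n}=0 .
\end{equation}

\begin{lemma}\label{Lsym}
If $N<\infty$, then $\Delta_{n+N}=\Delta_n$ for $n\geq0$. If $r<\infty$, then $\Delta_{r-n}=\Delta_n$ for $0\leq n\leq r$.
\end{lemma}

\begin{proof}
Let $q\neq1$ and $\fc_3=0$. By \eqref{coef},
$$
4\varsigma^2\Delta_n=A_-E_+^2+A_+E_-^2-2a^{[n]}E_+E_-+4c^{[n]}\big((a^{[n]})^2-A_+A_-\big).
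$$
The products $A_\mp E_\pm^2$, $E_+E_-$, and $A_+A_-$ do not depend on $n$. So $\Delta_n$ is a fixed polynomial in $a^{[n]}$. Now $a^{[n+N]}=a^{[n]}$, and $a^{[r-n]}=a^{[n]}$ because $d_{2r-j}=-d_j$ by \eqref{dres}. For $q=1$, put $d=-a\gamma_r/\alpha_r$ and let $\alpha\to1$ with $\beta,\delta,a,b,c,e$ fixed.
\end{proof}

\subsection{Two identities for the operator $\LL$}
Put $\beta_2:=2\beta(\alpha+1)$ and $\Phi:=2(\alpha\phi-\UU_1\psi)$. For a linear operator $\mathrm{K}$ on $\PP$, define
$$
\mathcal{A}(\mathrm K)f:=\mathrm K(z^2f)-2(\alpha_2z+\beta_2)\mathrm K(zf)+(z^2-2\beta_2z+\beta_2^2-4\alpha^2\delta)\mathrm Kf .
$$
Let also $W(f,g):=\Sx g\,\Dx f-\Sx f\,\Dx g$. The first identity below is one of the relations of Zhedanov's Askey--Wilson algebra \cite{Z}, and the second is Lagrange's identity.

\begin{lemma}\label{Lid}
For all $f,g\in\PP$,
\begin{equation}\label{AW}
\mathcal{A}(\LL)f=\Phi f,\qquad \MM W(f,g)=g\LL f-f\LL g .
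\end{equation}
If $f$ and $g$ are monic of degrees $m>n$, then $W(f,g)=\gamma_{m-n}z^{m+n-1}+\cdots$.
\end{lemma}

\begin{proof}
By \eqref{M}, $\LL f$ is a combination of $f(x(s+1))$, $f(x(s))$, and $f(x(s-1))$. The middle coefficient is
$$
-\frac{\sigma^+R_-+\sigma^-R_+}{4RR_+R_-}=-\frac{\Phi}{4R_+R_-}.
$$
By \eqref{shift}, $x(s\pm1)=z\pm2R_\pm$, so that
$$
F(t):=\big(t-x(s+1)\big)\big(t-x(s-1)\big)=t^2-2(\alpha_2z+\beta_2)t+z^2-2\beta_2z+\beta_2^2-4\alpha^2\delta
$$
and $F(z)=-4R_+R_-$. Applying $\LL$ to $t\mapsto F(t)f(t)$ and setting $t=z$ gives the first identity. Next, $W(f,g)=(g_-f_+-f_-g_+)/(2R)$. Hence $W(f,g)_\pm=g(\Dx f)_\pm-f(\Dx g)_\pm$, and the second identity follows from \eqref{M}. The last assertion is $\alpha_n\gamma_m-\alpha_m\gamma_n=\gamma_{m-n}$.
\end{proof}

\subsection{Recurrence coefficients and Gram determinants}\label{S23}
We arrange the coefficients of \eqref{ttrr} in a single sequence,
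$$
y=(y_1,y_2,y_3,\ldots):=(B_0,C_1,B_1,C_2,\ldots),
$$
and define $\widehat y$ in the same way from \eqref{closed}. Any complex sequence $y$, zeros allowed, defines polynomials $P_n$ by \eqref{ttrr} and a functional $\bu^y$ by $\langle\bu^y,P_n\rangle=\delta_{n,0}$. As in Favard's theorem \cite{Ch},
$$
\langle\bu^y,P_nP_m\rangle=h_n\delta_{n,m},\qquad h_n:=C_1\cdots C_n,\qquad H_n(\bu^y)=h_0\cdots h_n .
$$
From $\langle\bu^y,zP_n^2\rangle=h_nB_n$ and $\langle\bu^y,P_{n+1}^2\rangle=h_nC_{n+1}$ we get
\begin{equation}\label{tri}
u^y_{k+1}=h_{\lfloor k/2\rfloor}\,y_{k+1}+(\text{a polynomial in }y_1,\ldots,y_k).
\end{equation}
So if $u_0\neq0$ and $\ord\bu=m$, there are unique numbers $y_1,\ldots,y_{2m}$ such that $\bu/u_0=\bu^y$ on $\PP_{2m}$. We call them the \emph{coefficients of} $\bu$. They satisfy $C_n\neq0$ for $1\leq n<m$, and $C_m=0$ if $m<\infty$.

For $T\in\PP$, define $T_*\bu\in\PP^*$ by $\langle T_*\bu,f\rangle:=\langle\bu,f\circ T\rangle$.

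\begin{lemma}\label{Lgram}
Let $\bu\in\PP^*$ and $T,f,g_1,g_2\in\PP$. Put $\bv:=T_*(f^2\bu)$ and $\bw_i:=T_*(fg_i\bu)$. Suppose that, for some constants $\xi,\kappa,\tau_1,\tau_2$,
$$
g_1-g_2=\xi f,\quad\tau_2-\tau_1=\kappa\xi,\quad T_*(g_1g_2\bu)=\mathbf0,\quad(z-\tau_i)\bv=\kappa\bw_i\quad(i=1,2).
$$
Put $\bw:=(z-\tau_1)\bw_2$. Let $\Gamma_j$ be the Gram determinant, with respect to $\bu$, of the first $j$ terms of the sequence $f,g_1,Tf,Tg_1,T^2f,\ldots$. Then, for $k\geq0$,
\begin{align*}
\Gamma_{2k}&=(-1)^kH_{k-1}(\bw_1)H_{k-1}(\bw_2),\\
\Gamma_{2k+1}&=\begin{cases}(-\kappa)^{-k}H_k(\bv)H_{k-1}(\bw)&\text{if }\kappa\neq0,\\(-1)^kv_0H_{k-1}(\bw)^2&\text{if }\kappa=0.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
In what follows $0\leq i<k$, and all changes of basis have determinant one. For $\Gamma_{2k}$, use $T^if,T^ig_1$ for the rows and $T^if,T^ig_2$ for the columns. The lower right block vanishes, and the off-diagonal blocks are the Hankel matrices of $\bw_1$ and $\bw_2$.

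For $\Gamma_{2k+1}$ with $\kappa\neq0$, replace $T^ig_1$ by $T^ig$, where
$$
g:=g_1-\kappa^{-1}(T-\tau_1)f=g_2-\kappa^{-1}(T-\tau_2)f .
$$
Then $T_*(fg\bu)=\mathbf0$ and $T_*(g^2\bu)=T_*(gg_2\bu)=-\kappa^{-1}\bw$, so the matrix is block diagonal. If $\kappa=0$, use the three groups $\{f\}$, $\{T^i(T-\tau_1)f\}$, and $\{T^ig_2\}$. The second group is orthogonal to the first and to itself, and its products with the third form the Hankel matrix of $\bw$.
\end{proof}

\section{Rodrigues formula and equations for the coefficients}\label{S3}

\subsection{The Rodrigues formula without admissibility}
As in \cite{FKM,CMP}, let $\bu^{[0]}:=\bu$ and $\bu^{[n+1]}:=\mathbf{D}_x(\UU_2\psi^{[n]}\bu^{[n]})-\mathbf{S}_x(\phi^{[n]}\bu^{[n]})$. For $q>0$ and admissible pairs, the next formula is due to \cite{CMP}.

\begin{proposition}\label{Prod}
Let $q$ and $(\phi,\psi)$ be arbitrary. If $\bu$ is a solution and $1\leq n\leq\ord\bu$, then
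$$
\mathbf{D}_x^n\bu^{[n]}=(-\alpha)^nd_{n-1}d_n\cdots d_{2n-2}\,P_n\bu .
$$
\end{proposition}

\begin{proof}
Put $\widetilde\MM f:=\phi\Sx f+\UU_2\psi\Dx f=(\sigma^+f_++\sigma^-f_-)/2$, so that $\langle\bu^{[1]},f\rangle=-\langle\bu,\widetilde\MM f\rangle$. Let $\MM_k$ and $\widetilde\MM_k$ be the operators attached to $(\phi^{[k]},\psi^{[k]})$. By \eqref{shift}, $R=\alpha R_\pm\mp(\UU_1)_\pm$. Together with \eqref{sig}, this gives
$$
(\alpha\Sx f-\UU_1\Dx f)_\pm=\alpha f\pm R(\Dx f)_\pm,\quad
(\alpha\widetilde\MM_1f-\UU_1\MM_1f)_\pm=\alpha\sigma^\mp f\pm R(\MM_1f)_\pm .
$$
Substitution in \eqref{M} yields
$$
\MM\big(g(\alpha\Sx f-\UU_1\Dx f)\big)=\alpha f\MM g+\widetilde\MM(g\Dx f),\qquad
\MM(\alpha\widetilde\MM_1f-\UU_1\MM_1f)=\widetilde\MM\MM_1f .
$$
The first identity shows that $\mathbf{D}_x(g\bu^{[1]})=-\alpha(\MM g)\bu$. The second shows that $\bu^{[1]}$ is a solution for the pair $(\phi^{[1]},\psi^{[1]})$. Iterating, we obtain $\mathbf{D}_x^n\bu^{[n]}=(-\alpha)^nQ\bu$ with $Q:=\MM_0\cdots\MM_{n-1}1$. Since $\MM_kz^j=d_{2k+j}z^{j+1}+\cdots$, we have $Q=d_{n-1}\cdots d_{2n-2}z^n+\cdots$. Finally, $\Dx^n$ annihilates $\PP_{n-1}$ and $H_{n-1}(\bu)\neq0$, so $\alpha^nQ$ is the stated multiple of $P_n$.
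\end{proof}

\subsection{A system of difference equations}
In the rest of this section $q\neq-1$, that is, $\alpha\neq0$ and $N\geq3$. Put
$$
p_n:=\Phi-4\lambda_n(\UU_1^2-\alpha^2\UU_2)=\Phi-\lambda_n\big(2(1-\alpha_2)z^2-4\beta_2z+\beta_2^2-4\alpha^2\delta\big).
$$
For a sequence $y$, define $G_0:=\psi(B_0)$ and
\begin{align*}
G_{2n}&:=d_{2n}B_n-d_{2n-4}B_{n-1}+\tfrac12\big(p_{n-1}'(0)+p_n'(0)\big)&&(n\geq1),\\
G_{2n+1}&:=2\alpha\big(d_{2n+1}C_{n+1}-d_{2n-3}C_n\big)+p_n(B_n)&&(n\geq0).
\end{align*}
Thus $G_k$ involves only $y_1,\ldots,y_{k+1}$, and the equation $G_k=0$ determines $y_{k+1}$ if $d_k\neq0$.

\begin{lemma}\label{Lsys}
Let $y$ be any complex sequence.
\begin{itemize}
\item[(a)] If $G_0=\cdots=G_{2n}=0$, then $\LL P_j=\lambda_jP_j$ for $j\leq n+1$.
\item[(b)] If $G_0=\cdots=G_k=0$, then $\bu^y$ vanishes on $\MM\PP_k$. The converse holds if $h_{\lfloor k/2\rfloor}\neq0$.
\item[(c)] If $m\geq1$, $G_0=\cdots=G_{2m-1}=0$, and $C_m=0$, then $\bu^y$ is a solution.
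\end{itemize}
\end{lemma}

\begin{proof}
Define $\Lambda$ on $\PP$ by $\Lambda P_n:=\lambda_nP_n$, and write $\Phi=\Phi_2z^2+\Phi_1z+\Phi_0$. We have
\begin{equation}\label{lam2}
\lambda_{n+1}-2\alpha_2\lambda_n+\lambda_{n-1}=\Phi_2\qquad(n\in\mathbb{Z}).
\end{equation}
Expand $\Phi P_n-\mathcal{A}(\Lambda)P_n$ by means of \eqref{ttrr}. By \eqref{lam2}, the terms in $P_{n\pm2}$ cancel, and the coefficients of $P_{n+1}$ and $P_n$ are, respectively,
\begin{gather*}
(\lambda_{n+2}-\lambda_{n+1})B_{n+1}-(\lambda_n-\lambda_{n-1})B_n+2\beta_2(\lambda_n+\lambda_{n+1})+\Phi_1,\\
(\lambda_{n+2}-\lambda_n)C_{n+1}-(\lambda_n-\lambda_{n-2})C_n+p_n(B_n).
\end{gather*}
The coefficient of $P_{n-1}$ is $C_n$ times the first expression with $n$ lowered by one. By \eqref{lam} and \eqref{AW}, this means that
$$
\mathcal{A}(\LL-\Lambda)P_n=G_{2n+2}P_{n+1}+G_{2n+1}P_n+C_nG_{2n}P_{n-1}.
$$
Also $(\LL-\Lambda)P_0=0$ and $(\LL-\Lambda)P_1=G_0$. If $\LL=\Lambda$ on $\PP_{n+1}$, the left-hand side of the last display equals $(\LL-\Lambda)P_{n+2}$. Induction on $n$ now gives (a), and shows that under its hypothesis
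\begin{equation}\label{LP}
\LL P_{n+2}=\lambda_{n+2}P_{n+2}+G_{2n+2}P_{n+1}+G_{2n+1}P_n .
\end{equation}

Let $f_{2n}:=W(P_{n+1},P_n)$ and $f_{2n+1}:=W(P_{n+2},P_n)$. Since $\gamma_2=2\alpha\neq0$, Lemma \ref{Lid} gives $\deg f_k=k$. By \eqref{AW} and \eqref{LP}, if $G_0=\cdots=G_{k-1}=0$, then
$$
\langle\bu^y,\MM f_k\rangle=h_{\lfloor k/2\rfloor}G_k .
$$
This proves (b) by induction on $k$.

In (c), the $P_n$ with $n\geq m$ span the ideal $I:=P_m\PP$, on which $\bu^y$ vanishes. By (a) and \eqref{LP}, $\LL$ maps $P_m$ and $zP_m$ into $I$. The first identity in \eqref{AW} then gives $\LL I\subseteq I$. As $P_0,\ldots,P_{m-1}$ are orthogonal eigenfunctions, $\langle\bu^y,g\LL f-f\LL g\rangle=0$ for all $f,g$. Hence $\bu^y$ annihilates every $\MM f_k$.
\end{proof}

By (b), the coefficients of a solution of order $m$ satisfy $G_k=0$ for $k<2m$.

\begin{lemma}\label{Lgen}
If $d_0\cdots d_k\neq0$, then $\widehat y_1,\ldots,\widehat y_{k+1}$ are defined and satisfy $G_0=\cdots=G_k=0$.
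\end{lemma}

\begin{proof}
These are identities between rational functions of $\alpha,\beta,\delta,a,b,c,d,e$ with rational coefficients. It suffices to check them at one point with algebraically independent coordinates and $\alpha>1$. The polynomials $d_n$ and $\Delta_n$ are not identically zero, as the case $\alpha=1$, $\beta=\delta=0$, $\phi=1$, $\psi=z$ shows. So they do not vanish at such a point. There the moment equations have a solution with $u_0=1$. By Theorem A it is regular with coefficients $\widehat y$, and Lemma \ref{Lsys}(b) applies.
\end{proof}

\subsection{The system at a resonance}
Let $(a,d)\neq(0,0)$. The \emph{block} of a resonance $\rho$ is the triple $(y_{\rho+1},y_{\rho+2},y_{\rho+3})$. Different blocks are disjoint because $N\geq3$, and $\widehat y_k$ is defined outside the blocks. To $\rho$ we attach a quadratic polynomial:
\begin{equation}\label{chi}
\chi_{2n}(z):=\frac{p_n(z)}{2\alpha d_{2n+1}}+\gamma_3\widehat C_n,\qquad
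\chi_{2n-1}(z):=z^2+\frac{p_n(\widehat B_n)}{4\alpha^2d_{2n}}\,z .
\end{equation}
The term $\gamma_3\widehat C_n$ is omitted if $n=0$ or $N=3$. All the remaining quantities are defined. By \eqref{lam2}, the coefficient of $z^2$ in $p_n$ is $d_{2n}-d_{2n-2}$, so $\chi_\rho$ is monic by \eqref{dres}. The \emph{block with parameter} $\theta\in\CC$ is
\begin{equation}\label{block}
\begin{aligned}
(B_n,C_{n+1},B_{n+1})&=\big(\theta,\,-\chi_\rho(\theta),\,-\chi_\rho'(0)-\theta\big)&&\text{if }\rho=2n,\\
(C_n,B_n,C_{n+1})&=\big(\theta,\,\widehat B_n,\,-\chi_\rho'(0)-\theta\big)&&\text{if }\rho=2n-1 .
\end{aligned}
\end{equation}
In both cases the product of the $C$'s in the block is $-\chi_\rho(\theta)$.

\begin{lemma}\label{Lblock}
Let $(y_k)_{k\leq m}$, $m\leq\infty$, satisfy $G_k=0$ for $k<m$, and let $y_k=\widehat y_k$ whenever $\widehat y_k$ is defined. If $\rho$ is a resonance with $\rho+3\leq m$, its block has the form \eqref{block}. Both hypotheses remain true when its parameter is replaced by any other number.
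\end{lemma}

\begin{proof}
Put $\eta:=d_{\rho+1}$ and use \eqref{dres}. If $\rho=2n-1$, then $B_n=\widehat B_n$. The unknowns $C_n$ and $C_{n+1}$ drop out of $G_{2n-1}$ and $G_{2n+3}$, so they occur only in
$$
G_{2n+1}=4\alpha^2\eta\,(C_n+C_{n+1})+p_n(B_n).
$$
If $\rho=2n$, then $\lambda_n=\lambda_{n+1}$, so $p_n=p_{n+1}=2\alpha\eta Q$ with $Q$ monic and $\chi_\rho=Q+\gamma_3C_n$. The unknowns $B_n$ and $B_{n+1}$ drop out of $G_{2n}$ and $G_{2n+4}$, and the block occurs only in
\begin{align*}
G_{2n+1}&=2\alpha\eta\big(C_{n+1}+\gamma_3C_n+Q(B_n)\big),\\
G_{2n+2}&=2\alpha\eta\big(B_n+B_{n+1}+Q'(0)\big),\\
G_{2n+3}&=2\alpha\eta\big(C_{n+1}+\gamma_3C_{n+2}+Q(B_{n+1})\big).
\end{align*}
The first two vanish exactly when \eqref{block} holds. Then $Q(B_{n+1})=Q(B_n)$, so the third equals $2\alpha\eta\gamma_3(C_{n+2}-C_n)$, which does not involve $\theta$. Finally, $\theta$ affects only entries for which $\widehat y_k$ is not defined.
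\end{proof}

\section{Main results: regularity conditions}\label{S4}

\subsection{The lattices with $q\neq-1$}
A solution with $u_0=0$ has order $0$. If $a=d=0$, a solution with $u_0\neq0$ requires $e=0$. Then $\phi\in\PP_1\setminus\{0\}$ is orthogonal to $\Dx\PP_2=\PP_1$, and the order is $1$. The following theorem covers all other cases.

\begin{theorem}\label{T1}
Let $q\neq-1$ and $(a,d)\neq(0,0)$. Equation \eqref{GP} has a solution with $u_0\neq0$ if and only if $2\nu\leq r$. These solutions are described as follows.
\begin{itemize}
\item[(i)] If $r=\infty$ or $2\nu+2\leq r$, each of them has order $\min\{\nu+1,N\}$ and coefficients $\widehat y_k$.
\item[(ii)] Otherwise $r<\infty$ and $\nu=\lfloor r/2\rfloor$. Put
$$
(\mathcal{R},m):=\begin{cases}\big(\{r\},\ r+2\big)&\text{if }r\leq N-4,\\ \big(\{r+kN:k\geq0\},\ \infty\big)&\text{if }N-3\leq r\leq N-1 .\end{cases}
$$
For $\theta=(\theta_\rho)_{\rho\in\mathcal R}\in\CC^{\mathcal R}$, let $y^\theta=(y_k)_{k\leq2m}$ have the block \eqref{block} with parameter $\theta_\rho$ at each $\rho\in\mathcal R$, and $y_k=\widehat y_k$ elsewhere. Then $\bu^\theta:=\bu^{y^\theta}$ is a solution for every $\theta$. Conversely, the coefficients of any solution $\bu$ with $u_0\neq0$ form an initial segment of some $y^\theta$.

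If $\chi_\rho(\theta_\rho)\neq0$ for all $\rho\in\mathcal R$, then $\ord\bu=m$. If not, let $\rho$ be the least resonance with $\chi_\rho(\theta_\rho)=0$. Then $\ord\bu=\lfloor\rho/2\rfloor+2$ when $\rho$ is odd and $\theta_\rho\neq0$, and $\ord\bu=\lfloor\rho/2\rfloor+1$ otherwise.
\end{itemize}
\end{theorem}

The case $r\leq N-4$ includes $N=\infty$. In that case $C_m=0$, so $\bu^\theta$ does not depend on how $y^\theta$ is continued.

\begin{proof}
If $r=\infty$, then $\bu^{\widehat y}$ is a solution by Lemmas \ref{Lgen} and \ref{Lsys}(b). It is the only one with $u_0=1$, by \eqref{mom}, and its order is read off from \eqref{closed}. If $2\nu+2\leq r<\infty$, then $\widehat y_1,\ldots,\widehat y_{2\nu+2}$ are defined, $\nu+1<N$, and $\widehat C_{\nu+1}$ is the first $\widehat C_n$ to vanish. Lemma \ref{Lsys}(c) gives a solution of order $\nu+1$, and all solutions with $u_0=1$ agree with it on $\PP_r$. This proves (i).

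From now on $r<\infty$ and $\nu\geq\lfloor r/2\rfloor$. Keeping the lattice fixed, replace $a,d$ by $a+\varepsilon a'$, $d+\varepsilon d'$, where $a'\gamma_r+d'\alpha_r\neq0$. At each resonance, $d_\rho(\varepsilon)=\pm d_r(\varepsilon)$ is a nonzero multiple of $\varepsilon$. So the $\widehat y_k(\varepsilon)$ are rational functions of $\varepsilon$, and they satisfy all the perturbed equations $G_k=0$ by Lemma \ref{Lgen}. Let $\rho$ be a resonance and $n:=\lfloor\rho/2\rfloor$. By \eqref{closed} and \eqref{Deven}, $\widehat y_{\rho+1}(\varepsilon)$ has at most a simple pole at $\varepsilon=0$. The pole is present if and only if $\Pi_\rho\neq0$, where
$$
\Pi_\rho:=\begin{cases}\gamma_{n+1}\Delta_n&\text{if $\rho$ is even or }\rho=1,\\ \gamma_{n+1}d_{n-1}\Delta_n&\text{if $\rho\geq3$ is odd.}\end{cases}
$$

Suppose that $\nu>\lfloor r/2\rfloor$, which means that $2\nu>r$. Since $\lfloor r/2\rfloor+1<N$, we have $\Pi_r\neq0$, and the $C$'s among $\widehat y_1,\ldots,\widehat y_r$ are nonzero. A solution with $u_0\neq0$ would therefore have these as its first coefficients, and they would satisfy $G_r=0$, an equation free of $y_{r+1}$. But $d_r(\varepsilon)\widehat y_{r+1}(\varepsilon)$ has a nonzero limit. Letting $\varepsilon\to0$ in the perturbed equation shows that $G_r\neq0$ at $(\widehat y_1,\ldots,\widehat y_r)$. So there is no such solution.

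Now let $\nu=\lfloor r/2\rfloor$. We claim that $\Pi_\rho=0$ for all $\rho\in\mathcal R$. For $\rho=r$ this is $\Delta_\nu=0$. For $\rho=r+2kN$ it follows from Lemma \ref{Lsym}. The other elements of $\mathcal R$ have the form $\rho=2kN-j$, with $k\geq1$ and $j=N-r\in\{1,2,3\}$. If $j\leq2$, then $n=kN-1$ and $\gamma_{n+1}=0$. If $j=3$, then $\rho$ is odd, $n-1=kN-3$, and $d_{n-1}=0$. This proves the claim.

The resonances smaller than $2m$ are exactly the elements of $\mathcal R$. Hence, by induction, $\widehat y_{k+1}(\varepsilon)$ has a finite limit $y^0_{k+1}$ for every $k<2m$: use $G_k=0$ if $d_k\neq0$, and the claim if $d_k=0$. The sequence $y^0$ satisfies the hypotheses of Lemma \ref{Lblock}. Therefore every $y^\theta$ satisfies $G_k=0$ for $k<2m$. If $m=\infty$, then $\bu^\theta$ is a solution by Lemma \ref{Lsys}(b). If $m=r+2$, then $\widehat C_{r+2}$ is defined and contains the factor $d_r=0$, so Lemma \ref{Lsys}(c) applies. Conversely, the coefficients of a solution satisfy the same equations, which determine all entries except the $y_{\rho+1}$. So they agree with $y^\theta$ for $\theta_\rho:=y_{\rho+1}$.

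It remains to show that $\widehat C_{n+1}\neq0$ if $n+1<m$ and none of $2n-1,2n,2n+1$ is a resonance. The statements about the order then follow from \eqref{block}. By Lemma \ref{Lsym}, the only zeros of $\Delta_n$ in $0\leq n\leq r$ are $\nu$ and $r-\nu$, and for these $r\in\{2n-1,2n,2n+1\}$. This settles the case $n=0$. It also settles the case $m=r+2$, since there $\gamma_{n+1}d_{n-1}\neq0$ for $1\leq n\leq r$. Let $m=\infty$, $n\geq1$, and $\gamma_{n+1}d_{n-1}\Delta_n=0$. Since $r\geq N-3$, Lemma \ref{Lsym} shows that $n$ is congruent modulo $N$ to one of $\nu$, $r-\nu$, $r+1$, $N-1$. In each case one of $2n-1,2n,2n+1$ is congruent to $r$, and so is a resonance.
\end{proof}

\begin{corollary}\label{Cor}
Let $q\neq-1$ and $(a,d)\neq(0,0)$. Equation \eqref{GP} has a regular solution if and only if \eqref{answer} holds. If $N=\infty$, this solution is unique up to a factor. If $N<\infty$, the regular solutions with $u_0=1$ are exactly the $\bu^\theta$ with $\chi_\rho(\theta_\rho)\neq0$ for all $\rho\in\mathcal R$, and different $\theta$ give different functionals.
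\end{corollary}

\begin{remark}\rm
For $q\neq-1$, an OPS consists of eigenfunctions of $\LL=\phi\Dx^2+\psi\Sx\Dx$ if and only if its functional is a solution (cf.\ \cite[Section 9]{C}). One direction is Lemma \ref{Lsys}. For the other, $\LL$ is then symmetric, and we argue as at the end of the proof of that lemma. So Corollary \ref{Cor} also lists all OPS of eigenfunctions of the Askey--Wilson operator at a root of unity of order at least $3$.
\end{remark}

\subsection{A regularity criterion at roots of unity}
Assume now that
\begin{equation}\label{hyp}
3\leq N<\infty,\qquad(a,d)\neq(0,0),\qquad N-3\leq r\leq N-1,\qquad\nu=\lfloor r/2\rfloor .
\end{equation}
We show how to decide whether a given solution is regular without computing its parameters $\theta_\rho$. Let $T$ be the monic polynomial of degree $N$ such that
$$
T(x(s))=\fc_1^Nq^{-Ns}+\fc_2^Nq^{Ns}.
$$
It is a rescaled Chebyshev polynomial if $\fc_1\fc_2\neq0$, and $(z-\fc_3)^N$ otherwise. With $\omega:=q^{N/2}=\pm1$ we have $T_\pm=\omega T$, so
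\begin{equation}\label{MT}
\MM(Tf)=\omega T\,\MM f,\qquad\LL(Tf)=T\,\LL f .
\end{equation}

Put $\eta:=d_{r+1}$. The conditions $d_r=\Delta_\nu=0$ say that, for some $x_1,x_2\in\CC$,
\begin{align*}
\phi^{[\nu]}&=\eta(z-x_1)(z-x_2),&\psi^{[\nu]}&=0&&\text{if $r$ is even},\\
\phi^{[\nu]}&=\eta(z-x_1)(\alpha z+\beta-x_2),&\psi^{[\nu]}&=-\eta(z-x_1)&&\text{if $r$ is odd}.
\end{align*}
With $\nu_1:=\nu$ and $\nu_2:=r-\nu$, \eqref{sig} turns both cases into
\begin{equation}\label{pairs}
\sigma^\pm(s)=\eta\,\big(x(s\mp\nu_1/2)-x_1\big)\big(x(s\mp\nu_2/2)-x_2\big).
\end{equation}
The linear map $(\phi,\psi)\mapsto(\phi^{[\nu]},\psi^{[\nu]})$ is injective by \eqref{sig}, hence bijective. So, for a given lattice and given $r$ and $\eta$, the pairs satisfying \eqref{hyp} are parametrized by the points $(x_1,x_2)$ of the open set $\Delta_0\cdots\Delta_{\nu-1}\neq0$. Define
$$
\tau_i:=\omega^{\nu_i}\,T(x_i)\qquad(i=1,2).
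$$
Let $\xi_1,\xi_2$ be the zeros of $\chi_r$, and put $\mu:=r+1-\nu$. The polynomial $f:=P_\nu$ of $y^\theta$ does not depend on $\theta$, while $P_\mu$ depends only on $\theta_r$. Let $g_i$ be $P_\mu$ for $\theta_r=\xi_i$.

\begin{theorem}\label{T2}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] If $\Delta_{r+1}\neq0$, the map $\bu\mapsto\bv:=T_*\bu$ is a linear bijection from the solutions of \eqref{GP} onto $\PP^*$. A solution $\bu$ is regular if and only if the four functionals
$$
\bv,\qquad(z-\tau_1)\bv,\qquad(z-\tau_2)\bv,\qquad(z-\tau_1)(z-\tau_2)\bv
$$
are regular.
\item[(b)] If $\Delta_{r+1}=0$, then $\tau_1=\tau_2$. Put $\bw_i:=T_*(fg_i\bu)$. The map $\bu\mapsto(u_0,\bw_1)$ is a linear bijection from the solutions onto $\CC\times\PP^*$. A solution $\bu$ is regular if and only if $u_0\neq0$ and $\bw_1$, $\bw_2$, $(z-\tau_1)\bw_2$ are regular.
\end{itemize}
\end{theorem}

Case (a) always occurs if $r=N-1$, because then $\Delta_{r+1}=\Delta_0\neq0$.

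\begin{proof}
Write $\rho_k:=r+kN$ and $h:=h_\nu$. This number is nonzero and independent of $\theta$.

\emph{Step 1: the free moments.} By \eqref{mom}, a solution is determined by $u_0$ and the moments $u_{\rho_k+1}$. These can be prescribed at will. Indeed, take two regular solutions $\bu^\theta$ whose parameters differ only at $\rho_k$. By \eqref{tri}, their difference is a solution whose first nonzero moment has degree $\rho_k+1$, and infinite linear combinations of these differences make sense moment by moment. As $fg_1T^k$ is monic of degree $\rho_k+1$, the map $\bu\mapsto(u_0,T_*(fg_1\bu))$ is a bijection from the solutions onto $\CC\times\PP^*$.

On $\PP_{r+N}$ a solution depends linearly on $u_0$ and $u_{r+1}$, and $u^\theta_{r+1}=h\theta_r+\mathrm{const}$. So on $\PP_{r+N}$ every solution is a linear combination of the $\bu^\theta$. Moreover, $\ell(\theta_r):=\langle\bu^\theta,T\rangle$ is an affine function of $\theta_r$. Let $\kappa$ be its slope.

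\emph{Step 2: for a suitable numbering of the zeros, $\ell(\xi_i)=\tau_i$.} Both $\ell$ and $\chi_r$ depend continuously on $(x_1,x_2)$. Since $\nu_i<N$, we may therefore assume that $\tau_1\neq\tau_2$, that $x_i=x(s_i)$, and that for each $i$ the points $s_{ij}:=s_i-\nu_i/2+j$, $0\leq j\leq\nu_i$, give distinct values $x(s_{ij})$ and satisfy $R(s_{ij})\neq0$.

By \eqref{pairs}, $\sigma^-$ vanishes at the first of these points and $\sigma^+$ at the last. By \eqref{M}, the $\nu_i+1$ functionals $p\mapsto(\MM p)(x(s_{ij}))$ thus lie in the span of the $\nu_i$ evaluations at $x(s_{ij}+\frac12)$, $0\leq j<\nu_i$. A linear relation among them gives a nonzero solution supported on the points $x(s_{ij})$; this endpoint construction is as in \cite[Section 2]{CG2}. Its mass is nonzero, for otherwise it would vanish on $\PP_r\supseteq\PP_{\nu_i}$. Normalize the mass to $1$. The order of this solution is at most $\nu_i+1\leq\mu$, so its parameter $\theta_r$ is a zero of $\chi_r$, by Theorem \ref{T1}. As $T=\tau_i$ on its support, $\ell(\theta_r)=\tau_i$. The two zeros so obtained are different because $\tau_1\neq\tau_2$.

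\emph{Step 3: Lemma \ref{Lgram} applies.} By \eqref{ttrr} and \eqref{block}, the polynomials of $y^\theta$ satisfy $g_i=P_\mu+(\theta_r-\xi_i)P_\nu$, and $h_\mu=-h\chi_r(\theta_r)$. Hence
$$
\langle\bu^\theta,f^2\rangle=h,\qquad\langle\bu^\theta,fg_i\rangle=h(\theta_r-\xi_i),\qquad\langle\bu^\theta,g_1g_2\rangle=0 .
$$
So every $\bu^\theta$ annihilates the polynomials
$$
f^2-h,\qquad g_1g_2,\qquad h(T-\tau_i)-\kappa fg_i .
$$
They lie in $\PP_{r+N}$, since $2\mu\leq r+3$. By Step 1, every solution annihilates them. By \eqref{MT}, $T^k\bu$ is a solution whenever $\bu$ is. Therefore, for every solution,
$$
T_*(f^2\bu)=h\,T_*\bu,\qquad T_*(g_1g_2\bu)=\mathbf0,\qquad h(z-\tau_i)T_*\bu=\kappa\,T_*(fg_i\bu).
$$
Thus $\bu/h$ satisfies the hypotheses of Lemma \ref{Lgram}, with $\xi=\xi_2-\xi_1$ and $\bv=T_*\bu$. In the rest of the proof, $\Gamma_j$, $\bw_i$, and $\bw$ are those of $\bu/h$.

\emph{Step 4: $\bu$ is regular if and only if $\Gamma_j\neq0$ for all $j\geq1$.} Since $\Gamma_1=u_0$, we may take $u_0=1$. Note that $\nu<\mu<N$. The monic polynomials $f,g_1,Tf,Tg_1,\ldots$ have degrees $n_1<n_2<\cdots$, where $n_{2k+1}=\nu+kN$ and $n_{2k+2}=\mu+kN$. By \eqref{lam}, these are exactly the $n\geq0$ with $\lambda_n=\lambda_\nu$. By Lemma \ref{Lsys}(a) and \eqref{MT}, all these polynomials lie in the kernel of $\LL-\lambda_\nu$, which is spanned by the $P_{n_j}$ of any $y^\theta$. Hence
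$$
\Gamma_j=h^{-j}h_{n_1}\cdots h_{n_j}\qquad\text{for }\bu=\bu^\theta .
$$
For every $k\geq0$ we have $\rho_k+2\leq2n_{k+2}\leq\rho_{k+1}$. So $h_{n_{k+2}}$ contains all the $C$'s of the blocks of $\rho_0,\ldots,\rho_k$ and none from later blocks. It is thus a nonzero constant times $\prod_{j\leq k}\chi_{\rho_j}(\theta_{\rho_j})$.

If $\bu$ is regular, it is some $\bu^\theta$ and no $\Gamma_j$ vanishes. Otherwise let $\rho_k$ be the first resonance at which its parameter is a zero of $\chi_{\rho_k}$. Then $\bu$ agrees with some $\bu^\theta$ on $\PP_{\rho_k+1}$, hence on $\PP_{\rho_{k+1}}$ by \eqref{mom}. Since $2n_{k+2}\leq\rho_{k+1}$, we get $\Gamma_{k+2}=0$.

\emph{Step 5: $\kappa=0$ if and only if $\Delta_{r+1}=0$.} Take $\bu=\bu^\theta$ with $\theta_r\neq\xi_1,\xi_2$ fixed, and let $\theta_{r+N}$ vary. By Step 4, $\Gamma_3$ is a nonzero multiple of $\chi_{r+N}(\theta_{r+N})$. On the other hand, Lemma \ref{Lgram} gives, for every value of $\kappa$,
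$$
\Gamma_3=-w_0\big(w_0-\kappa(\theta_r-\xi_1)(\theta_r-\xi_2)\big),
$$
where $w_0=\langle\bu,(T-\tau_1)fg_2\rangle/h$. By \eqref{tri}, $w_0$ is a nonconstant affine function of $\theta_{r+N}$. So $\kappa=0$ if and only if $\chi_{r+N}$ has a double zero.

To find these zeros, use the limit $y^0$ from the proof of Theorem \ref{T1}. Since $\gamma_N=0$, it has $C_N=0$, and $C_N$ belongs to the block of $r+N$. By \eqref{block}, the zeros of $\chi_{r+N}$ are the first and last entries of this block of $y^0$. If $r=N-1$ or $r=N-3$, these are $0$ and $\lim_{\varepsilon\to0}\widehat C_{r+2}(\varepsilon)$. The limit is a nonzero multiple of $\Delta_{r+1}$, because $d_r(\varepsilon)/d_{r+N}(\varepsilon)=\omega$. If $r=N-2$, take $\fc_3=0$. The zeros are then $B_{N-1}=\omega\zeta_{N-2}$ and $B_N=\omega\zeta_N$. By \eqref{dres} and \eqref{coef},
$$
\zeta_N-\zeta_{N-2}=-\frac{e^{[N]}+e^{[N-2]}}{d_{2N}}=-\frac{2\alpha\,e^{[N-1]}}{d_{2N}},
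$$
and by \eqref{Deven} this vanishes if and only if $\Delta_{N-1}=0$.

The regularity criteria now follow from Steps 3--5 and Lemma \ref{Lgram}. If $\kappa=0$, then $\tau_1=\tau_2$ by Step 2, and the bijection is that of Step 1. If $\kappa\neq0$, prescribing $\bv$ is the same as prescribing $v_0=u_0$ and $(z-\tau_1)\bv=\kappa\bw_1$.
\end{proof}

\begin{remark}\rm
For a solution with $u_0\neq0$, Step 4 gives more: $\Gamma_{k+2}$ is the first of the $\Gamma_j$ to vanish exactly when $\rho_k$ is the resonance at which orthogonality stops. The Hankel determinants of the four functionals in (a) are those of the theory of canonical moments on $[\tau_1,\tau_2]$; see \cite{DS}. For orthogonal polynomials obtained from polynomial mappings, see \cite{GVA,CI}.
\end{remark}

\subsection{The lattices with $q=-1$}
This case is elementary and is included to complete the range of $q$. We claim no priority for it: see \cite[Section 8]{C} and \cite{CG1,CG2}. Part (b) below is the classical quadratic decomposition \cite{Ch}, and the splitting used for (c) is of the kind introduced in \cite{DVZ}.

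Take $\fc_3=0$ and $T:=z^2$. Since $z_\pm=\pm R$ and $R^2=4\fc_1\fc_2-z^2$, equation \eqref{GP} is equivalent to
\begin{equation}\label{alt}
T_*(\phi\bu)=T_*(\psi\bu)=\mathbf0 .
\end{equation}
Put $\Theta:=d\phi-b\psi=d(az^2+c)-be$. If $\psi$ is a nonzero constant, or if $\psi=0$ and $\phi$ is constant, then $u_0=0$. In all other cases with $\Theta=0$, \eqref{alt} reduces to $T_*(\varpi\bu)=\mathbf0$, where $\varpi$ is the monic multiple of $\psi$ if $d\neq0$, and of $\phi$ if $\psi=0$.

\begin{theorem}\label{T3}
Let $q=-1$ and $\fc_3=0$.
\begin{itemize}
\item[(a)] If $\Theta\neq0$, a solution with $u_0\neq0$ exists if and only if $ad\neq0$. Its order is $\min\{\nu+1,2\}$.
\item[(b)] If $\varpi=z-x_1$, then $\bu\mapsto\bv:=T_*\bu$ maps the solutions bijectively onto $\PP^*$, and
$$
H_n(\bu)=H_{\lfloor n/2\rfloor}(\bv)\,H_{\lfloor(n-1)/2\rfloor}\big((z-x_1^2)\bv\big).
$$
The regular solutions are those with $B_n=(-1)^nx_1$ and arbitrary $C_{n+1}\neq0$.
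\item[(c)] If $\varpi=(z-x_1)(z-x_2)$, every solution satisfies the hypotheses of Lemma \ref{Lgram} with $f=1$, $g_i=z-x_i$, $\tau_i=x_i^2$, $\kappa=x_1+x_2$, and $H_n(\bu)=\Gamma_{n+1}$. The regular solutions are those with
$$
B_n=\theta_n-\theta_{n-1},\qquad C_{2k+1}=-\varpi(\theta_{2k}),\qquad C_{2k+2}=\theta_{2k+1}(\kappa-\theta_{2k+1}),
$$
where $\theta_{-1}=0$ and $\theta_0,\theta_1,\ldots$ are arbitrary subject to $C_n\neq0$ for all $n\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $z\Theta=(az^2+c)\psi-e\phi$, \eqref{alt} gives $\Theta\bu=\mathbf0$. If $ad=0$, then $\Theta$ is a nonzero constant and $\bu=\mathbf0$. If $ad\neq0$, there is no resonance, so a solution with $u_0=1$ exists. It has $H_2=0$, and \eqref{alt} gives $H_1=-\Delta_0/(ad^2)$.

(b) The space $\PP$ is the orthogonal direct sum of $\CC[z^2]$ and $\varpi\CC[z^2]$, and $T_*(\varpi^2\bu)=(z-x_1^2)\bv$. This gives the determinants. It also gives $P_{2k}\in\CC[z^2]$ and $P_{2k+1}\in\varpi\CC[z^2]$, whence the value of $B_n$. The even moments of a solution are free and determine the odd ones, so the $C_n$ are free by \eqref{tri}.

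(c) The hypotheses of Lemma \ref{Lgram} follow from $g_1g_2=\varpi$ and $T-\tau_i=\varpi+\kappa g_i$. Let $J$ be the $\CC[z^2]$-linear operator on $\PP$ with $J1=z$ and $Jz=z^2-\varpi$, and let $J':=z-J$. Both are symmetric with respect to any solution, and $\varpi(J)=0$, $J'(J'+\kappa)=0$, $J'1=0$. Moreover $J$ preserves each $\PP_{2k+1}$ and $J'$ preserves each $\PP_{2k}$.

For a regular solution, $J$ therefore acts on the span of $P_{2k},P_{2k+1}$, and $J'$ on the span of $P_{2k+1},P_{2k+2}$. Since $J+J'$ is multiplication by $z$, the off-diagonal entries of these $2\times2$ matrices are $1,C_{2k+1}$ and $1,C_{2k+2}$. The matrices are not scalar, so their characteristic polynomials are $\varpi(t)$ and $t(t+\kappa)$. Their diagonals can thus be written as $(\theta_{2k},\kappa-\theta_{2k})$ and $(\theta_{2k+1}-\kappa,-\theta_{2k+1})$, and the formulas follow. The odd moments of a solution are free, so the $B_n$ are free by \eqref{tri}.
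\end{proof}

If $(a,d)\neq(0,0)$, cases (b) and (c) correspond to $(r,\nu)=(1,0)$ and $(r,\nu)=(0,0)$. So \eqref{answer} is the criterion for $N=2$ as well. If $a=d=0$, regular solutions exist only for $q=-1$, $\psi=0$, and $\deg\phi=1$.

\section{Two examples: sieved polynomials and a pair with $\psi=0$}\label{S5}

\subsection{The sieved polynomials}
Let $q=e^{2\pi i/N}$ with $N\geq3$ and $q^{1/2}=e^{\pi i/N}$. Take $x(s)=q^{-s}+q^s$ and
$$
\phi(z)=\alpha(z^2-4),\qquad\psi(z)=z .
$$
Then $d_n=\gamma_{n+1}$ and $\Delta_n=-4\alpha_n\alpha_{n+1}\gamma_{2n+1}^2$. So $r=N-1$, $\nu=\lfloor r/2\rfloor$, and \eqref{hyp} holds. Outside the blocks, \eqref{closed} gives the Chebyshev values $B_n=0$, $C_1=2$, and $C_n=1$ for $n\geq2$. The resonances are $\rho=kN-1$, $k\geq1$. By \eqref{chi}, $\chi_\rho(z)=z(z-2)$ for odd $\rho$ and $\chi_\rho(z)=z^2-1$ for even $\rho$. The regular solutions are therefore given by
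\begin{align*}
&C_n=\theta_\rho,\quad B_n=0,\quad C_{n+1}=2-\theta_\rho,\quad\theta_\rho\neq0,2,&&\text{if }kN=2n,\\
&B_n=-B_{n+1}=\theta_\rho,\quad C_{n+1}=1-\theta_\rho^2,\quad\theta_\rho\neq\pm1,&&\text{if }kN=2n+1 .
\end{align*}
Here $\{\tau_1,\tau_2\}=\{2,-2\}$. By Theorem \ref{T2}, a solution is regular if and only if $\bv$, $(z-2)\bv$, $(z+2)\bv$, and $(z^2-4)\bv$ are regular. Choosing $C_{jN}=j/(j+\lambda)$ and $C_{jN+1}=(j+2\lambda)/(j+\lambda)$ for $j\geq1$, and the Chebyshev values elsewhere, gives the sieved ultraspherical polynomials of the first kind \cite{AAA} in the variable $z/2$.

\subsection{A pair with $\psi=0$}
Let $q=e^{2\pi i/3}$, $\alpha=\frac12$, and $x(s)=\fc_1q^{-s}+\fc_2q^s$. Take $\phi(z)=(z-x_1)(z-x_2)$ with arbitrary $x_1,x_2\in\CC$, and $\psi=0$. Then $N=3$, $r=\nu=0$, and
$$
T(z)=z^3-3\fc_1\fc_2z,\qquad\tau_i=T(x_i),\qquad\Delta_1=3\fc_1\fc_2-x_1^2-x_1x_2-x_2^2 .
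$$
Every coefficient now lies in a block, with $\chi_{6k}=\phi$ and $\chi_{6k+3}(z)=z(z-\Delta_1)$. The regular solutions of $\mathbf{D}_x(\phi\bu)=\mathbf0$ are exactly those with
\begin{align*}
B_{3k}&=\theta_{6k},&B_{3k+1}&=x_1+x_2-\theta_{6k},&B_{3k+2}&=-x_1-x_2,\\
C_{3k+1}&=-\phi(\theta_{6k}),&C_{3k+2}&=\theta_{6k+3},&C_{3k+3}&=\Delta_1-\theta_{6k+3},
\end{align*}
where $\theta_{6k}\neq x_1,x_2$ and $\theta_{6k+3}\neq0,\Delta_1$ for $k\geq0$. Both cases of Theorem \ref{T2} occur, according as $\Delta_1\neq0$ or $\Delta_1=0$. By contrast, for $q>0$ a regular solution requires $\deg\psi=1$.

\end{document}
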